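# Maz'ya's Φ-inequalities with rough integrands

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known forms of the inequality $|\int\Phi(K*f)|\lesssim\|f\|_1^p$ require the homogeneous function $\Phi$ to be Lipschitz on the sphere. We show that this is needed only near the critical values of $\pm K$, for both isotropic and anisotropic kernels. For the inequalities $|\int\Phi(\nabla u)|\lesssim\|(-\Delta)^{(1+\alpha)/2}u\|_1^p$, $0<\alpha<d$, we determine all admissible Borel functions $\Phi$ and find the best constant up to equivalence. In particular, Maz'ya's original inequality holds if and only if $\Phi$ is bounded on the sphere and has mean zero there.

## 1. Introduction

### Setting and known results

Fix exponents $b_1,\dots,b_d$ with $\min b_j=1$, and put
$$b=\max b_j,\qquad n=\sum b_j,\qquad t\circ x=(t^{b_1}x_1,\dots,t^{b_d}x_d).$$
The isotropic case is $b=1$, $n=d$. Let $0<\alpha<n$, $s=n-\alpha$ and $p=n/s$.

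A *kernel* is a map $K:\mathbb R^d\setminus\{0\}\to\mathbb R^\ell$ that is Lipschitz on $S^{d-1}$ and satisfies $K(t\circ x)=t^{-s}K(x)$ for $t>0$. An *integrand* is a Borel function $\Phi:\mathbb R^\ell\to\mathbb R$ with $\Phi(t\xi)=t^p\Phi(\xi)$ for $t>0$. We study the inequality
$$\Big|\int_{\mathbb R^d}\Phi(K*f)\Big|\le C\|f\|_1^p,\qquad f\in C_c^\infty,\quad \int f=0,\tag{1.1}$$
and the cancellation conditions
$$\int_{S^{d-1}}\Phi(K)\,d\sigma_b=\int_{S^{d-1}}\Phi(-K)\,d\sigma_b=0.\tag{1.2}$$
Here $\sigma$ is surface measure and $d\sigma_b(\theta)=(\sum b_j\theta_j^2)\,d\sigma(\theta)$.

Stolyarov [S1, Theorem 2.1] proved that (1.1) and (1.2) are equivalent in the isotropic case, provided $\Phi$ is Lipschitz on the sphere. This settled Maz'ya's conjecture [M] that
$$\Big|\int\Phi(\nabla u)\Big|\le C\|\Delta u\|_1^{d/(d-1)},\qquad u\in C_c^\infty(\mathbb R^d),\tag{1.3}$$
for such $\Phi$ with spherical mean zero.

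Long and Zou [LZ2, Theorem 1.2] proved the anisotropic equivalence conjectured in [S1]. Their normalization $\sum b_j=d$ differs from ours by a reparametrization of $t$. There are also extensions to domains [S2, LZ1], to vector-valued $f$ [D, LZ2], and to measurable weights and Dini kernels [LZ2]. We do not pursue these extensions.

All these theorems assume that $\Phi$ is Lipschitz on the sphere, and their constants depend on its Lipschitz norm. Rougher integrands therefore cannot be reached from them by approximation.

### New results

Call $x\ne0$ *regular* if $K$ is $C^2$ near $x$ and $DK(x)$ is surjective. Let
$$\Sigma_K=\{\pm K(x):x\ne0\text{ is not regular}\}.$$
If $K$ is smooth, this cone has measure zero by Sard's theorem. It is empty if $K$ is a $C^2$ submersion.

**Theorem 1.** *Let $K$ be a kernel. Let $\Phi$ be an integrand that is bounded on the sphere and Lipschitz in some neighbourhood of each point of $\Sigma_K$. If $\alpha\le b$, assume also that $\Phi$ is Hölder on the sphere with some exponent $\kappa>1-\alpha/b$.*

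*Then (1.1) and (1.2) are equivalent. When they hold, the estimate in (1.1) is valid for all $f\in L^1\cap L^\infty$ with $K*f\in L^p$.*

This contains [S1, Theorem 2.1] and [LZ2, Theorem 1.2]. Our proof of sufficiency uses neither.

For gradients we obtain a complete answer, including the borderline regularity. Write $\Lambda=(-\Delta)^{1/2}$, and fix $\chi_0\in C_c^\infty(\mathbb R^d\setminus\{0\})$ equal to $1$ on $\{1/2\le|x|\le2\}$. Put
$$\|\Phi\|_{(\alpha)}=\begin{cases}\sup_{S^{d-1}}|\Phi|,&\alpha\ge1,\\ \sup_{S^{d-1}}|\Phi|+\|\Lambda^{1-\alpha}(\chi_0\Phi)\|_{L^\infty},&\alpha<1.\end{cases}$$

**Theorem 2.** *Let $d\ge2$, $0<\alpha<d$ and $p=d/(d-\alpha)$. For an integrand $\Phi$ on $\mathbb R^d$, the following are equivalent.*

*(a) There is $C$ such that, for every $u\in C_c^\infty(\mathbb R^d)$, the function $\Phi(\nabla u)$ is integrable and*
$$\Big|\int\Phi(\nabla u)\Big|\le C\|\Lambda^{1+\alpha}u\|_1^p .$$

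*(b) $\|\Phi\|_{(\alpha)}<\infty$, $\int_{S^{d-1}}\Phi\,d\sigma=0$, and, if $\alpha<1$, $\Phi$ is continuous.*

*In this case the best constant is comparable to $\|\Phi\|_{(\alpha)}$, with constants depending only on $d,\alpha,\chi_0$.*

Thus (1.3) requires no continuity at all. Take $\alpha=1$ and $\Phi(\xi)=|\xi|^p\big(1_E(\xi/|\xi|)-\sigma(E)/\sigma(S^{d-1})\big)$. We find that the directions of $\nabla u$ equidistribute in total variation.

**Corollary 3.** *Let $p=d/(d-1)$. For every Borel set $E\subset S^{d-1}$ and every $u\in C_c^\infty(\mathbb R^d)$,*
$$\Big|\int_{\{\nabla u/|\nabla u|\in E\}}|\nabla u|^p-\frac{\sigma(E)}{\sigma(S^{d-1})}\int|\nabla u|^p\Big|\le C_d\|\Delta u\|_1^p .$$

Section 2 reduces everything to a perturbation estimate on one annulus, using no regularity of $\Phi$. Sections 3–5 prove that estimate. Section 6 treats necessity and sharpness.

## 2. Reduction to one annulus

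For $x\neq0$ let $\|x\|$ be the number $t>0$ with $|t^{-1}\circ x|=1$, and let $\|0\|=0$. This function is smooth off the origin, and it satisfies the triangle inequality because $b_j\ge1$. Balls $B(y,r)$ refer to the metric $\|x-y\|$. In polar coordinates $x=r\circ\theta$ we have $dx=r^{n-1}dr\,d\sigma_b$. Also
$$|x_j|\le\|x\|^{b_j},\qquad |K(x)|\lesssim\|x\|^{-s},\qquad|\partial_jK(x)|\lesssim\|x\|^{-s-b_j}.$$

Let $\mathcal A=\{1/2\le\|x\|\le2\}$ and $\mathcal A'=\{1/4\le\|x\|\le4\}$. Fix a smooth $\zeta\ge0$, supported in the interior of $\mathcal A$, with $\sum_{k\in\mathbb Z}\zeta(2^k\circ x)=1$ for $x\neq0$.

Let $\Phi$ be bounded on the sphere and satisfy (1.2). Put $A=2\cdot8^s(1+\sup_{S^{d-1}}|K|)$. Choose $0\le\eta\in C_c^\infty((A,2A))$ with $\int\eta(t)\,dt/t=1$, and set $\Psi(\xi)=\eta(|\xi|)\Phi(\xi)$. Homogeneity and polar coordinates give
$$\Phi(\xi)=\int_0^\infty\lambda^p\Psi(\xi/\lambda)\frac{d\lambda}\lambda,\qquad\int_{\mathbb R^d}\Psi(aK)=0\quad(a\in\mathbb R).\tag{2.1}$$
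If $|a|\le1$ and $\|x\|\ge1/8$, then $|aK(x)|\le A/2$. Hence, for all $\xi$,
$$|\Psi(aK(x)+\xi)|\le (2/A)\sup|\Psi|\,|\xi|.\tag{2.2}$$

Let $\beta=\frac12\min(\alpha,1)$ and $w(t)=\min(t^\beta,t^{-s})$. We measure the distance from $h\in L^1\cap L^\infty$ to a point mass $a$ at the origin by
$$\delta(h,a)=\int w(\|z\|)|h(z)|\,dz+\Big|a-\int_{B(0,1)}h\Big|.$$

**Lemma 4.** *Let $\delta=\delta(h,a)$ and $h_0=h1_{\{1/8\le\|z\|\le8\}}$. On $\mathcal A'$ we have $K*h-aK=K*h_0+H$, where $\|h_0\|_1+\sup_{\mathcal A'}|H|\lesssim\delta$. In particular, $\|K*h-aK\|_{L^1(\mathcal A')}\lesssim\delta$. If $K$ is $C^2$ near a compact subset of $\mathcal A'$, then $H$ is $C\delta$-Lipschitz on that subset.*

*Proof.* We have
$$H(x)=\int_{\|z\|<1/8}[K(x-z)-K(x)]h(z)\,dz+\int_{\|z\|>8}K(x-z)h(z)\,dz+\Big(\int_{\|z\|<1/8}h-a\Big)K(x).$$
The last coefficient is $O(\delta)$. The first kernel is $O(\|z\|)$, and so is its Lipschitz constant on a compact set near which $K$ is $C^2$. The second kernel and its derivatives are $O(\|z\|^{-s})$. ∎

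**Proposition 5.** *Suppose that, for all $h\in L^1\cap L^\infty$ and $a\in\mathbb R$,*
$$\Big|\int\zeta\,[\Psi(K*h)-\Psi(aK)]\Big|\le L\,\delta(h,a).\tag{2.3}$$
*Then, for all $f\in L^1\cap L^\infty$,*
$$\int_0^\infty\lambda^p\Big|\int\Psi(K*f/\lambda)\,dx\Big|\frac{d\lambda}\lambda\lesssim(L+\sup|\Psi|)\,\|f\|_1^p.$$

If $K*f\in L^p$, then (2.1) and Fubini's theorem give the same bound for $|\int\Phi(K*f)|$. This covers $f\in C_c^\infty$ with $\int f=0$, since then $K*f=O(\|x\|^{-s-1})$ at infinity.

*Proof.* The inner integrals converge, because $K*f\in L^1+L^{2p}$ and $\Psi$ is bounded and vanishes near $0$. Normalize $L+\sup|\Psi|=1$, and let $d\nu=|f|\,dx\ne0$. Define
$$P(y,r)=\int\max(r,\|z-y\|)^{-s}d\nu(z),\qquad M(y,r)=r^sP(y,r),$$
$$E(y,r)=\int w\big(\|z-y\|/r\big)\,d\nu(z).$$
These functions are continuous. As $r$ grows, $P$ is nonincreasing and $M$ is nondecreasing.

Let $r_\lambda(y)=\sup\{r:P(y,r)>\lambda\}$, with $\sup\emptyset=0$. Then $r_\lambda(y)\le(\|f\|_1/\lambda)^{1/s}$, and $P(y,r_\lambda(y))=\lambda$ whenever $r_\lambda(y)>0$.

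**Step 1: summation over levels.** We sum over scales around a fixed source point, as in [LZ2, §2]. Fix $y$ and put $I(r)=\int_0^rE(y,t)\,dt/t$. Since $\int_t^\infty w(\tau)\,d\tau/\tau\asymp\min(1,t^{-s})$, we have $I(r)\asymp M(y,r)$. Therefore
$$\int_0^\infty (M^{p-2}E)(y,r)\frac{dr}r\asymp\int_0^\infty I^{p-2}I'\,dr\lesssim\|f\|_1^{p-1}.$$
By the monotonicity of $P$ and $M$, the map $\log r\mapsto\log P(y,r)$ is $s$-Lipschitz. So the image of $d\lambda/\lambda$ under $\lambda\mapsto r_\lambda(y)$ is at most $s\,dr/r$ on $(0,\infty)$. It thus suffices to prove
$$\lambda^p\Big|\int\Psi(K*f/\lambda)\Big|\lesssim\int_{\{r_\lambda>0\}}(M^{p-2}E)(y,r_\lambda(y))\,d\nu(y).$$
Replacing $f$ by $f/\lambda$, we may take $\lambda=1$. Write $r_y=r_1(y)$ and, when $r_y>0$, put $\delta_y=r_y^{-s}E(y,r_y)$. Since $M(y,r_y)=r_y^s$ and $s(p-1)=\alpha$, the goal becomes
$$\Big|\int\Psi(K*f)\Big|\lesssim\int_{\{r_y>0\}} r_y^\alpha\delta_y\,d\nu(y).\tag{2.4}$$

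**Step 2: one ball.** We claim that, if $r_y>0$ and $\Omega$ is measurable with $B(y,r_y/4)\subset\Omega\subset B(y,11r_y)$, then
$$\Big|\int_\Omega\Psi(K*f)\Big|\lesssim r_y^n\delta_y.\tag{2.5}$$
Replacing $f$ by $r_y^\alpha f(y+r_y\circ\,\cdot)$, we may assume $y=0$ and $r_y=1$. Put $a=\int_{B(0,1)}f$. Then $|a|\le M(0,1)=1$.

For $t\le16$ let $h_t(z)=t^\alpha f(t\circ z)$, so that $K*h_t(x)=K*f(t\circ x)$. We have $w(\tau/t)\lesssim t^{-\beta}w(\tau)$, and $w\gtrsim t^\beta$ between $t$ and $1$. Hence
$$\delta(h_t,t^{-s}a)\lesssim t^{-s-\beta}\delta_y.$$
Rescale Lemma 4 and (2.3), and sum over dyadic $t$. The sums converge because $n-s-\beta>0$, and they give
$$\|K*f-aK\|_{L^1(B(0,11))}\lesssim\delta_y,\qquad\Big|\int\chi\,[\Psi(K*f)-\Psi(aK)]\Big|\lesssim\delta_y,$$
where $\chi(x)=\sum_{k\ge3}\zeta(2^k\circ x)$.

The function $\chi$ equals $1$ for $0<\|x\|\le1/8$ and vanishes outside $B(0,1/4)$. By (2.1) and (2.2), $\int\chi\Psi(aK)=0$. By (2.2) and the $L^1$ bound, $\int|1_\Omega-\chi||\Psi(K*f)|\lesssim\delta_y$. This proves (2.5).

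**Step 3: good balls.** Call $y$ *good* if $r_y>0$ and $\delta_y\le\varepsilon$, where $\varepsilon=\varepsilon(s)$ is small. Let $y$ be good, $r=r_y$ and $B'=B(y,r/4)$.

Since $\min(1,t^{-s})\le4w(t)$ for $t\ge1/4$, the complement of $B'$ contributes at most $4\varepsilon$ to $P(y,r)=1$. Hence $(1-4\varepsilon)r^s\le\nu(B')\le r^s$. For $z\in B'$ it follows that
$$P(z,r/2)\ge2^s(1-4\varepsilon)>1,\qquad P(z,2r)\le2^{-s}+2^{s+2}\varepsilon<1.$$
Thus $r/2<r_z\le2r$.

By the Vitali lemma there are disjoint balls $B_j=B(y_j,r_{y_j})$, with $y_j$ good, such that $\Omega_*=\bigcup5B_j$ contains $B(y,r_y)$ for every good $y$. Partition $\Omega_*$ into measurable sets $\Omega_j$ with $B_j\subset\Omega_j\subset5B_j$.

For every $z\in\frac14B_j$ we have $B(z,r_z/4)\subset\Omega_j\subset B(z,11r_z)$ and $r_z^s\asymp\nu(\frac14B_j)$. Apply (2.5) at $z$ and average in $z$:
$$\Big|\int_{\Omega_j}\Psi(K*f)\Big|\lesssim\int_{\frac14B_j}r_z^\alpha\delta_z\,d\nu(z).$$
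Summing in $j$ bounds the contribution of $\Omega_*$ to (2.4).

**Step 4: the remaining set.** We use the classical argument behind Ugaheri's maximum principle. Fix $x$ and let $Y=\{y\ne x:\|x-y\|\ge r_y\}$. For $y\in Y$,
$$\int_{\|x-z\|\ge\|x-y\|}\|x-z\|^{-s}d\nu(z)\le2^sP(y,\|x-y\|)\le2^s.$$
Letting $\|x-y\|$ approach its infimum over $Y$ gives $\int_Y\|x-z\|^{-s}d\nu(z)\le2^s$.

If $\Psi(K*f(x))\ne0$, then $\int\|x-z\|^{-s}d\nu(z)\ge2^s+1$ by the choice of $A$. If also $x\notin\Omega_*$, then every $y$ with $\|x-y\|<r_y$ has $\delta_y>\varepsilon$. For such $x$,
$$1\le\varepsilon^{-1}\int_{\{y:\,\|x-y\|<r_y\}}\|x-y\|^{-s}\delta_y\,d\nu(y).$$
Integrating in $x$ shows that these points form a set of measure $\lesssim\int r_y^\alpha\delta_y\,d\nu$. Since $\Psi$ is bounded, (2.4) follows. ∎

## 3. Localization

For sufficiency in Theorem 1, it remains to verify (2.3).

The same is true for Theorem 2. There we use the isotropic *Riesz kernel* $K(x)=x/|x|^{s+1}$, whose Fourier transform is a nonzero real multiple of $i\xi|\xi|^{-1-\alpha}$. Thus $\nabla u=K*f$ with $f=c\Lambda^{1+\alpha}u\in L^1\cap L^\infty$. This kernel is a diffeomorphism of $\mathbb R^d\setminus\{0\}$, and (1.2) says that $\Phi$ has spherical mean zero. In this case we normalize $\|\Phi\|_{(\alpha)}=1$; the constants below will not otherwise depend on $\Phi$.

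For $|a|\le1$, (2.3) follows from (2.2) and Lemma 4. For $|a|\ge1$ put
$$\psi(\xi)=|a|^{-1}\Psi(a\xi).$$
These functions are uniformly bounded and supported in $\{|\xi|\le2A\}$. Euler's identity gives $\xi\cdot\nabla\Psi=(p\eta(|\xi|)+|\xi|\eta'(|\xi|))\Phi$ in distributions, so the functions $\xi\cdot\nabla\psi$ are uniformly bounded too. If $\Phi$ is $C^\kappa$ on the sphere, $\kappa\le 1$, the functions $\psi$ are uniformly bounded in $C^\kappa$.

Replace $h$ by $h/a$ and use a partition of unity. It suffices to show that every $x_0\in\mathcal A$ has an open neighbourhood $U\subset\mathcal A'$ such that, for each $\chi\in C_c^\infty(U)$,
$$\Big|\int\chi\,[\psi(K+G)-\psi(K)]\Big|\lesssim\delta,\qquad G=K*h-K,\quad\delta=\delta(h,1),\tag{3.1}$$
uniformly in $a$ and $h$. Since $\psi$ is bounded, we may assume that $\delta$ is small.

Suppose $x_0$ is not regular. Then the functions $\psi$ are uniformly Lipschitz near $K(x_0)$. Indeed, if $K(x_0)=0$, homogeneity makes $\Psi$ globally Lipschitz. If $K(x_0)\ne0$, then $\Phi$ is Lipschitz near $\pm K(x_0)$, and $\psi$ vanishes near $K(x_0)$ for large $|a|$. Consequently $|\psi(K+G)-\psi(K)|\lesssim|G|$ near $x_0$, and Lemma 4 gives (3.1).

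From now on $\overline U$ consists of regular points. For the Riesz kernel we simply take $U=\{1/3<|x|<3\}$ and $\chi=\zeta$. Using Lemma 4 and extending $H$ from $\overline U$, we may assume that on all of $\mathbb R^d$
$$G=K*h_0+H,\qquad\|h_0\|_1+\|H\|_\infty+\operatorname{Lip}H\lesssim\delta,\tag{3.2}$$
where $h_0$ is bounded and supported in $\{\|z\|\le8\}$.

## 4. Bounded integrands

We prove (3.1) when $\alpha>b$, and for the Riesz kernel when $\alpha=1$. Write
$$\mathcal E(g)=\int_U(|g|+|Dg|^2).$$

**Lemma 6.** *Let $U\subset\mathbb R^d$ be bounded and open, let $\chi\in C_c^\infty(U)$, and let $F$ be a $C^2$ diffeomorphism of a neighbourhood of $\overline U$ onto an open subset of $\mathbb R^d$. There is $\varepsilon_0>0$ such that, whenever $\|g\|_\infty+\operatorname{Lip}g\le\varepsilon_0$ and $\psi$ is Borel with $|\psi|\le1$,*
$$\int\chi[\psi(F+g)-\psi(F)]=-\int\chi\,\psi(F+g)\operatorname{tr}\big((DF)^{-1}Dg\big)+O(\mathcal E(g)).\tag{4.1}$$
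*If $F=K$ is the Riesz kernel and also $\|\xi\cdot\nabla\psi\|_\infty\le1$, then*
$$\int\chi[\psi(K+g)-\psi(K)]=-\int\chi|x|^{s+1}\psi(K+g)\operatorname{div}g+O(\mathcal E(g)).\tag{4.2}$$

*Proof.* Define $q\in C_c^1(F(U))$ by $q(F)|\det DF|=\chi$. For small $\varepsilon_0$, the map $F_g=F+g$ is uniformly bi-Lipschitz on $\overline U$. The set $F_g(U)$ contains a fixed neighbourhood of $\operatorname{supp}q$: for $\xi$ in that neighbourhood, apply the contraction principle to $x\mapsto F^{-1}(\xi-g(x))$. Changing variables gives
$$\int_U\psi(F_g)\,q(F_g)|\det DF_g|=\int\psi q=\int\chi\psi(F).$$
Now (4.1) follows from the expansion
$$q(F_g)|\det DF_g|=\chi\big(1+\operatorname{tr}((DF)^{-1}Dg)\big)+O(|g|+|Dg|^2).$$

For the Riesz kernel, $(DK)^{-1}=|x|^{s+1}(\mathrm{Id}-\frac{s+1}s\,\theta\otimes\theta)$, where $\theta=x/|x|$. Hence
$$\chi\operatorname{tr}((DK)^{-1}Dg)=\chi|x|^{s+1}\operatorname{div}g-x\cdot\nabla\varphi+O(|g|),\qquad\varphi=\tfrac{s+1}s\,\chi|x|^s\,\theta\cdot g.$$
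Note that $|\varphi|\lesssim|g|$ and $|\nabla\varphi|\lesssim|g|+|Dg|$. We must show that $\int\psi(F_g)\,x\cdot\nabla\varphi=O(\mathcal E(g))$.

Let $\tilde\varphi=(\varphi/|\det DK|)\circ F_g^{-1}$, extended by zero. It is Lipschitz and compactly supported. Since $\operatorname{div}(\xi\psi)$ is bounded,
$$\Big|\int\psi(\xi)\,\xi\cdot\nabla\tilde\varphi(\xi)\,d\xi\Big|\lesssim\|\tilde\varphi\|_1\lesssim\int_U|g|.$$
Euler's identity $DK(x)x=-sK(x)$ gives $(DF_g)^{-1}F_g=-x/s+O(|g|+|Dg|)$. Substituting $\xi=F_g(x)$ turns the integral on the left into
$$\int_U\psi(F_g)\,\nabla\Big(\frac{\varphi}{|\det DK|}\Big)\cdot(DF_g)^{-1}F_g\;|\det DF_g|=-\frac1s\int\psi(F_g)\,x\cdot\nabla\varphi+O(\mathcal E(g)).$$
This proves (4.2). ∎

We now replace $G$ by a Lipschitz truncation, in the manner of Acerbi and Fusco [AF]. Let $B^*$ be a fixed Euclidean ball containing $\mathcal A'$. In both cases under consideration there is a function $N\ge|G|$ such that
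$$|G(x)-G(y)|\le|x-y|(N(x)+N(y))\quad(x,y\in B^*),\qquad|\{N>t\}\cap B^*|\lesssim\delta/t.\tag{4.3}$$
To see this, let $\mathcal M$ be the Hardy–Littlewood maximal operator.

* If $\alpha>b$, then $K\in W^{1,1}_{\rm loc}$, so $G$ is continuous and $\|G\|_{W^{1,1}(B^*)}\lesssim\delta$. The standard pointwise inequality for Sobolev functions gives (4.3) with $N=|G|+C\mathcal M(|DG|1_{B^*})$.

* If $K=x/|x|^d$, we use an observation of Hajłasz (see [APR]). Split the convolution at $|x-z|=2|x-y|$. The near part of $K*h_0(x)-K*h_0(y)$ is $\lesssim|x-y|(\mathcal Mh_0(x)+\mathcal Mh_0(y))$. In the far part,
$$K(x-z)-K(y-z)=DK(x-z)(x-y)+O(|x-y|^2|x-z|^{-d-1}).$$
So we may take $N=|G|+C(\delta+\mathcal Mh_0+\mathcal Th_0)$, where $\mathcal T$ is the maximal truncated singular integral with kernel $DK$. This kernel is smooth, homogeneous of degree $-d$, and has spherical mean zero. Hence $\mathcal T$ is of weak type $(1,1)$ [St, Ch. II].

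Let $Z=\{x\in B^*:N(x)\le c\varepsilon_0\}$, with $c$ a small constant. Extend $G|_Z$ to a map $g$ on $\mathbb R^d$ with $\|g\|_\infty+\operatorname{Lip}g\le\varepsilon_0$. Since $|B^*\setminus Z|\lesssim\delta$, replacing $G$ by $g$ in (3.1) costs $O(\delta)$. Also $\int_U|g|\lesssim\delta$.

Applying (4.3) at density points of the sets $\{N\le t\}$ gives $|Dg|\lesssim\min(N,1)$ almost everywhere in $B^*$. Therefore
$$\mathcal E(g)\lesssim\delta+\int_0^1t\,|\{N>t\}\cap B^*|\,dt\lesssim\delta.$$
In both cases $G\in W^{1,1}_{\rm loc}$; in the second this holds because $h_0\in L^2$. Thus $Dg=DG$ almost everywhere on $Z$.

If $\alpha>b$, it follows that $\int_U|Dg|\lesssim\delta$. Shrinking $U$ if necessary, choose a linear map $\pi:\mathbb R^d\to\mathbb R^{d-\ell}$ such that $F=(K,\pi)$ is a diffeomorphism near $\overline U$. Apply (4.1) to the perturbation $(g,0)$ and the function $(\xi,\xi')\mapsto\psi(\xi)$. This gives (3.1).

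If $K=x/|x|^d$, then $\operatorname{div}G=c_dh_0+\operatorname{div}H$. Hence $\int_U|\operatorname{div}g|\lesssim\delta$, and (4.2) gives (3.1).

## 5. Hölder integrands

Two cases of (3.1) remain.

* **Case I** (Theorem 1): $\alpha\le b$ and $1-\alpha/b<\kappa<1$. Taking $\kappa<1$ loses no generality.
* **Case II** (Theorem 2): $K$ is the Riesz kernel, $\alpha<1$, and $\kappa=\gamma:=1-\alpha$.

We use the following standard fact. If $F$ is bounded and compactly supported and $\Lambda^\gamma F\in L^\infty$, then $F$ has a representative with
$$\|F\|_{C^\gamma}\lesssim\|F\|_\infty+\|\Lambda^\gamma F\|_\infty.\tag{5.1}$$
Indeed, its Littlewood–Paley piece at frequency $2^k$ is $O(2^{-k\gamma}\|\Lambda^\gamma F\|_\infty)$. Thus $\|\psi\|_{C^\kappa}\lesssim1$ in both cases.

### 5.1. A stopping-time decomposition

A *box* of generation $k\ge0$ is a product of dyadic intervals of lengths $2^{-\lfloor kb_j\rfloor}$. For such a box $Q$, with centre $c_Q$, put
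$$t_Q=2^{-k},\qquad m_Q=\int_Q|h_0|,\qquad\rho_Q(x)=t_Q+\|x-c_Q\|.$$
Then $|Q|\asymp t_Q^n$, and $\|x-z\|\lesssim\rho_Q(x)$ for $z\in Q$.

From now on $Q$ runs over the maximal boxes with $m_Q>t_Q^{n+\kappa b}$. Since $\delta$ is small, none has generation $0$. These boxes are disjoint, and they cover $\{h_0\ne0\}$ up to a null set by Lebesgue differentiation. Maximality gives
$$m_Q\asymp t_Q^{n+\kappa b},\qquad\sum m_Q\lesssim\delta.$$
Fix a cube $\Gamma$, independent of $h$, containing the unit neighbourhoods of $\{\|x\|\le8\}$ and of all the boxes $Q$.

Let $\vartheta$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Put $K^t(x)=(1-\vartheta(\|x\|/t))K(x)$ and
$$g_Q=K^{t_Q}*(h_01_Q),\qquad e_Q=(K-K^{t_Q})*(h_01_Q),\qquad g=H+\sum g_Q.$$
The function $e_Q$ is supported in a set of measure $\lesssim t_Q^n$. Since $\alpha+\kappa b\ge b$, we have $\|e_Q\|_1\lesssim m_Qt_Q^\alpha\lesssim t_Q^{n+b}$. Hölder's inequality gives $\int|e_Q|^\kappa\lesssim t_Q^{n+\kappa b}$, so
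$$\int_U|\psi(K+G)-\psi(K+g)|\lesssim\sum_Q\int|e_Q|^\kappa\lesssim\delta.$$
We may therefore replace $G$ by $g$ in (3.1).

On $\Gamma$ we have
$$|g_Q|\lesssim m_Q\rho_Q^{-s},\qquad|Dg_Q|\lesssim m_Q\rho_Q^{-s-b}.\tag{5.2}$$
Moreover $\sum|Q|\rho_Q(x)^{-s}\lesssim\int_\Gamma\|x-z\|^{-s}dz\lesssim1$. So $\sum g_Q$ converges uniformly, and $\|g\|_\infty\lesssim\delta+\max t_Q^{\kappa b}$ is small when $\delta$ is small. Since $s+b\le n+\kappa b$, we also have $\|Dg_Q\|_{L^1(\Gamma)}\lesssim|Q|$. Thus the series converges in $W^{1,1}(\Gamma)$.

### 5.2. Integration by parts

Let $\Theta$ be the gradient of the Newtonian potential of $\psi$ in $\mathbb R^\ell$, normalized by $\operatorname{div}\Theta=\psi$. Put $T=D\Theta$. The Schauder estimate for compactly supported data gives $\|T\|_{C^\kappa(\mathbb R^\ell)}\lesssim\|\psi\|_{C^\kappa}\lesssim1$.

Let $R=DK^{\mathsf T}(DK\,DK^{\mathsf T})^{-1}$, a $C^1$ right inverse of $DK$ on $\overline U$. For any $v\in W^{1,1}(U;\mathbb R^\ell)$, the chain rule gives
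$$\operatorname{tr}\big(D[\Theta(K+v)]\,R\big)=\psi(K+v)+\operatorname{tr}\big(R\,T(K+v)\,Dv\big).$$
Multiply by $\chi$, integrate by parts on the left, and subtract the same identity with $v=0$. Since $\Theta$ is Lipschitz, we obtain
$$\int\chi[\psi(K+v)-\psi(K)]=-\int\operatorname{tr}(W_v\,Dv)+O(\|v\|_{L^1(U)}),\tag{5.3}$$
where $W_v=\chi R\,T(K+v)$.

Take $v=g$. The error term and the contribution of $DH$ are $O(\delta)$. It remains to prove
$$\sum_Q\Big|\int\operatorname{tr}(W_g\,Dg_Q)\Big|\lesssim\delta.\tag{5.4}$$

### 5.3. Case I

Here $-n<\kappa b-s-b<0$. By (5.2),
$$\sum_Q|Dg_Q(x)|\lesssim\sum_Q|Q|\rho_Q(x)^{\kappa b-s-b}\lesssim\int_\Gamma\|x-z\|^{\kappa b-s-b}dz\lesssim1.$$
So $g$ is Lipschitz on $\Gamma$, and every entry $W$ of $W_g$ satisfies $\|W\|_{C^\kappa}\lesssim1$.

Fix $j$ and $y\in\operatorname{supp}h_0$. Let $\hat x$ be $x$ with its $j$th coordinate replaced by $y_j$. Integrating first in $x_j$ shows that $\int_\Gamma W(\hat x)\,\partial_jK^t(x-y)\,dx=O(1)$. Hence, uniformly in $t$,
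$$\Big|\int W(x)\,\partial_jK^t(x-y)\,dx\Big|\lesssim1+\int_\Gamma\|x-y\|^{\kappa b_j-s-b_j}dx\lesssim1,$$
because $(1-\kappa)b_j<\alpha$. The term of (5.4) indexed by $Q$ is therefore $O(m_Q)$, and (5.4) follows.

### 5.4. Case II

Now $n=d$, $\chi=\zeta$ and $s+1=d+\gamma$, so the last integral diverges logarithmically. We first treat $W_0$, and then compare $W_g$ with translates of $W_0$.

**Step 1.** We claim that, for all $y$ and all $0<t\le1$,
$$\Big|\int\operatorname{tr}\big(W_0(x)\,DK^t(x-y)\big)dx\Big|\lesssim1.\tag{5.5}$$
Let $v=K^t(\cdot-y)$, so that $\|v\|_{L^1(U)}\lesssim1$. Apply both (4.2) and (5.3) to $\tau v$, divide by $\tau$, and let $\tau\to0$. This gives
$$\int\operatorname{tr}(W_0Dv)=\int V\operatorname{div}v+O(1),\qquad V=\zeta|x|^{s+1}\psi(K).$$
By homogeneity, $V(x)=\chi_a(x)\,(\chi_0\Phi)(\pm x)$, where $\pm$ is the sign of $a$ and
$$\chi_a=\zeta\,|x|^{(s+1)(1-p)}|a|^{p-1}\eta(|a||x|^{-s}).$$
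These functions vanish for large $|a|$, so they are uniformly bounded in $C^1$. The commutator of $\Lambda^\gamma$ with $\chi_a$ has kernel $c(\chi_a(x)-\chi_a(z))|x-z|^{-d-\gamma}$, and is therefore bounded on $L^\infty$. Together with (5.1), this gives $\|\Lambda^\gamma V\|_\infty+\|V\|_{C^\gamma}\lesssim1$.

Let $\varphi_t$ be a standard mollifier. Since $\operatorname{div}(K*\varphi_t)=c\Lambda^\gamma\varphi_t$, its translates have uniformly bounded pairings with $V$. The remainder $Y_t=K^t-K*\varphi_t$ satisfies
$$|Y_t|\lesssim t(t+|x|)^{-d-\gamma},\qquad|DY_t|\lesssim t(t+|x|)^{-d-\gamma-1}.$$
Thus $\int\operatorname{div}Y_t=0$ and $\int|x|^\gamma|\operatorname{div}Y_t|\lesssim1$. Since $V\in C^\gamma$, the translates of $\operatorname{div}Y_t$ also have uniformly bounded pairings with $V$. This proves (5.5).

**Step 2.** If $c_Q\notin U$, then $\rho_Q\gtrsim1$ on $\operatorname{supp}\zeta$, and the corresponding term of (5.4) is $O(m_Q)$.

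Let $c_Q\in U$. Since $g$ is uniformly small, there is a small vector $z$ with
$$K(c_Q+z)=K(c_Q)+g(c_Q),\qquad|z|\lesssim|g(c_Q)|.$$
By (5.5), $\int\operatorname{tr}(W_0(\cdot+z)Dg_Q)=O(m_Q)$. With $X=\zeta R$, the difference $W=W_g-W_0(\cdot+z)$ equals
$$X(x)\big[T(K(x)+g(x))-T(K(x+z))\big]+\big[X(x)-X(x+z)\big]T(K(x+z)).$$
The second summand has $C^\gamma$ norm $O(|z|)$. The first vanishes at $c_Q$. Since $K-K(\cdot+z)$ is $C|z|$-Lipschitz on $U$, the first summand is $\lesssim(|z||x-c_Q|+|g(x)-g(c_Q)|)^\gamma$. Consequently
$$|W(x)-W(c_Q)|\lesssim\big(\rho_Q(x)\,\omega_Q[g](x)\big)^\gamma,\qquad\omega_Q[g](x):=|g(c_Q)|+\frac{|g(x)-g(c_Q)|}{\rho_Q(x)}.$$
The divergence theorem gives $|\int_\Gamma Dg_Q|\lesssim m_Q$. Subtracting $W(c_Q)$ on $\Gamma$ and using (5.2), we obtain
$$\Big|\int\operatorname{tr}(W_gDg_Q)\Big|\lesssim m_Q+m_Q\int_\Gamma\omega_Q[g]^\gamma\rho_Q^{-d}.$$

Put $\mu=\gamma/2$. For $0<\tau\le1$ and $\omega\ge0$ we have $\omega^\gamma\le\tau^\gamma+\omega/\tau$. Apply this with $\tau=(t_Q/\rho_Q)^\mu$. Since $\int\tau^\gamma\rho_Q^{-d}\lesssim1$, the estimate (5.4) reduces to
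$$\sum_Qm_Qt_Q^{-\mu}\int_\Gamma\omega_Q[g]\,\rho_Q^{\mu-d}\lesssim\delta.\tag{5.6}$$

**Step 3.** The expression $\omega_Q[g]$ is subadditive in $g$. The contribution of $H$ to (5.6) is $\lesssim\delta\sum m_Qt_Q^{-\mu}\lesssim\delta\sum|Q|\lesssim\delta$.

For two selected cubes $Q,Q'$, let $\rho=\rho_{Q'}(c_Q)$. The cubes are equal or disjoint, so
$$\rho\asymp t_Q+t_{Q'}+|c_Q-c_{Q'}|\lesssim1.$$
We claim that
$$\int_\Gamma\omega_Q[g_{Q'}]\,\rho_Q^{\mu-d}\lesssim m_{Q'}\rho^{\mu-d-\gamma}.\tag{5.7}$$
The term $|g_{Q'}(c_Q)|$ contributes $\lesssim m_{Q'}\rho^{1-d-\gamma}$, which suffices. On $|x-c_Q|\le\rho/2$, the difference quotient is $\lesssim m_{Q'}\rho^{-d-\gamma}$ by (5.2), and the weight has integral $\lesssim\rho^\mu$. The remaining region contributes at most
$$Cm_{Q'}\int_{|x-c_Q|>\rho/2}\big(|x-c_{Q'}|^{-s}+\rho^{-s}\big)|x-c_Q|^{\mu-d-1}dx\lesssim m_{Q'}\rho^{\mu-s-1}.$$
This proves (5.7).

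We are left with $\sum_{Q,Q'}m_Qm_{Q'}t_Q^{-\mu}\rho^{\mu-d-\gamma}$. Replacing $t_Q^{-\mu}$ by $\min(t_Q,t_{Q'})^{-\mu}$ increases the sum and makes it symmetric up to constants. So it suffices to sum over pairs with $t_Q\le t_{Q'}$. For these pairs, $m_Qt_Q^{-\mu}\lesssim|Q|\,t_{Q'}^{\gamma-\mu}$, and $\rho\gtrsim\rho_{Q'}(x)$ for $x\in Q$. Since the cubes $Q$ are disjoint, the sum is at most
$$C\sum_{Q'}m_{Q'}\,t_{Q'}^{\gamma-\mu}\int_{\mathbb R^d}\rho_{Q'}^{-d-(\gamma-\mu)}\lesssim\sum_{Q'}m_{Q'}\lesssim\delta.$$
This proves (5.6). Sufficiency in Theorems 1 and 2, with the upper bound for the constant in Theorem 2, is now established.

## 6. Necessity and sharpness

### 6.1. Necessity in Theorem 1

The two expressions in (1.2) are integrals of $\Phi$ against two finite measures on $S^{\ell-1}$. Any linear relation between them that holds for all Lipschitz functions holds for all bounded Borel functions. Hence some locally Lipschitz integrand $\Phi_1$ has the same two integrals as $\Phi$.

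By sufficiency, $\Phi-\Phi_1$ satisfies (1.1). If $\Phi$ satisfies (1.1), then so does $\Phi_1$. The known necessity of (1.2) for Lipschitz integrands [S1; LZ2, Theorem 1.2] finishes the proof. ∎

### 6.2. Necessity in Theorem 2

Assume (a), with best constant $C_\Phi$. Let $K$ be the Riesz kernel. Suprema of integrands are taken over the sphere.

**Boundedness.** Take disjoint balls $B_k$ shrinking to a point. If $c_k>0$ decrease fast enough, then for any unit vectors $e_k$ there is $u\in C_c^\infty$ with $\nabla u=c_ke_k$ on $\frac12B_k$ for all $k$. If $\Phi$ were unbounded on the sphere, a suitable choice of the $e_k$ would make $\Phi(\nabla u)$ non-integrable. So $\sup|\Phi|<\infty$.

Next, there is $u\in C_c^\infty$, $u\neq0$, such that at least $2/3$ of $\int|\nabla u|^p$ comes from points where $\nabla u$ has direction $(1,0,\dots,0)$. Indeed, take $u=u_1(x_1)u_2(x'/r)$ with $r$ large, where $\int(u_1')_+^p\ge0.9\int|u_1'|^p$, and $0\le u_2\le1$ equals $1$ on nine tenths of its support. Testing (a) on rotations of $u$ gives $C_\Phi\gtrsim\frac23|\Phi(e)|-\frac13\sup|\Phi|$ for every unit vector $e$. Hence
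$$\sup|\Phi|\lesssim C_\Phi.\tag{6.1}$$

**Cancellation.** Let $u_0$ be the compactly supported radial function with $\nabla u_0=\vartheta(|x|)K=K-K^1$. Its Fourier transform is smooth. The Fourier transform of $K^1$ is smooth off the origin and decreases rapidly at infinity, with all its derivatives. Thus $|\xi|^{1+\alpha}\hat u_0$ is the sum of a constant, a Schwartz function, and $|\xi|^{1+\alpha}$ times a test function. It follows that $\Lambda^{1+\alpha}u_0$ is a finite measure.

The functions $u_\varepsilon=u_0-\varepsilon^{1-s}u_0(\cdot/\varepsilon)$ are radial and belong to $C_c^\infty$. They satisfy
$$\|\Lambda^{1+\alpha}u_\varepsilon\|_1\lesssim1,\qquad\nabla u_\varepsilon=K\quad\text{for }\varepsilon\le|x|\le1/2.$$
The integral $\int\Phi(\nabla u_\varepsilon)$ equals $\|\nabla u_\varepsilon\|_p^p$ times the spherical mean of $\Phi$. Since $\|\nabla u_\varepsilon\|_p\to\infty$, this mean is zero.

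This completes the proof for $\alpha\ge1$. From now on $\gamma=1-\alpha>0$.

**Repeating a perturbation at many scales.** For $v\in C_c^\infty(\mathbb R^d\setminus\{0\})$ put
$$J(v)=\int[\Phi(K+\nabla v)-\Phi(K)].$$
We claim that
$$|J(v)|\lesssim C_\Phi\|\Lambda^{1+\alpha}v\|_1\qquad\text{whenever }\|\Lambda^{1+\alpha}v\|_1\le1.\tag{6.2}$$
Both sides are invariant under $v\mapsto t^{1-s}v(\cdot/t)$. For $v\ne0$, let $N=\lfloor\|\Lambda^{1+\alpha}v\|_1^{-1}\rfloor$. For small $\varepsilon$ we can choose $N$ such dilates $v_k$ with disjoint supports in $\{\varepsilon<|x|<1/2\}$. Then $u=u_\varepsilon+\sum v_k$ satisfies $\|\Lambda^{1+\alpha}u\|_1\lesssim1$ and $\int\Phi(\nabla u)=NJ(v)$. This proves (6.2).

**The fractional derivative.** Let $v$ be smooth and supported in $\operatorname{supp}\chi_0$. Apply (4.2) on a fixed annulus $U$, with $g=\tau\nabla v$, with $\chi=1$ on $\operatorname{supp}\chi_0$, and with $\psi$ equal to $\Phi$ times a smooth radial cutoff that is $1$ near $K(\overline U)$.

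For small $\tau$ the maps $K+\tau\nabla v$ are uniformly bi-Lipschitz on $U$. Approximating $\psi$ in $L^1$ by continuous functions therefore shows that $\psi(K+\tau\nabla v)\to\psi(K)$ in $L^1(U)$ as $\tau\to0$. Divide (4.2) by $\tau$ and pass to the limit. By (6.1) and (6.2),
$$\Big|\int\omega\,\Phi\,\Delta v\Big|\lesssim C_\Phi\big(\|\Lambda^{1+\alpha}v\|_1+\|\nabla v\|_1\big),\qquad\omega(x)=|x|^{(s+1)(1-p)}.\tag{6.3}$$

Given $\varphi\in C_c^\infty$, take $v=\chi_1F$, where $\chi_1=\chi_0/\omega$ and $F=\Lambda^{-1-\alpha}\varphi$. Since $1<1+\alpha<2\le d$, the $W^{1,1}$ norm of $F$ on every unit ball is $\lesssim\|\varphi\|_1$. The product formula for the fractional Laplacian reads
$$\Lambda^{1+\alpha}v(x)=\chi_1\varphi+F\,\Lambda^{1+\alpha}\chi_1-c\int\frac{(\chi_1(x)-\chi_1(y))(F(x)-F(y))}{|x-y|^{d+1+\alpha}}\,dy.$$
Each term has $L^1$ norm $\lesssim\|\varphi\|_1$. For the second, use $|\Lambda^{1+\alpha}\chi_1|\lesssim(1+|x|)^{-d-1-\alpha}$. For the part $|x-y|\le1$ of the third, use the local $W^{1,1}$ bound and $\int_{|z|\le1}|z|^{1-d-\alpha}dz<\infty$. For the part $|x-y|>1$, use the local $L^1$ bound and the compact support of $\chi_1$.

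Finally, $\omega\Delta v=-\chi_0\Lambda^\gamma\varphi+O(|F|+|\nabla F|)$ on $\operatorname{supp}\chi_0$. So (6.3) gives
$$\Big|\int\chi_0\Phi\,\Lambda^\gamma\varphi\Big|\lesssim C_\Phi\|\varphi\|_1.$$
By duality and (6.1), $\|\Phi\|_{(\alpha)}\lesssim C_\Phi$.

**Continuity.** By (5.1) and homogeneity, $\Phi$ agrees almost everywhere with a continuous integrand $\tilde\Phi$. This integrand satisfies (b), hence (a). Thus $\Phi_0=\Phi-\tilde\Phi$ vanishes almost everywhere and satisfies (a), and therefore also (6.2). We show that $\Phi_0\equiv0$.

Fix $e\in S^{d-1}$, so that $K(e)=e$, and let $\nabla k=K$ near $e$. Take $\varphi\in C_c^\infty(B(0,1))$ equal to $1$ on a ball occupying three quarters of the volume. Put
$$v_r(x)=\varphi\big((x-e)/r\big)\,[\,k(e)+e\cdot(x-e)-k(x)\,].$$
For small $r$, the functions $r^{-2}v_r(e+r\,\cdot)$ form a bounded family of test functions. Hence $\|\Lambda^{1+\alpha}v_r\|_1\lesssim r^{d+\gamma}$.

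We have $K+\nabla v_r=e$ on three quarters of $B(e,r)$, and $|K+\nabla v_r|=1+O(r)$ on all of it. Apply (6.2) for $\Phi_0$, divide by $|B(e,r)|$, and let $r\to0$. This gives
$$\tfrac34|\Phi_0(e)|\le\tfrac14\sup|\Phi_0|.$$
Since $e$ is arbitrary, $\Phi_0\equiv0$. Theorem 2 is proved. ∎

### 6.3. The hypotheses of Theorem 1

By Theorem 2 and (5.1), the threshold $1-\alpha$ in the isotropic case of Theorem 1 cannot be lowered when $\alpha<1$, even for $\Sigma_K=\emptyset$.

Nor can the Lipschitz condition near $\Sigma_K$ be replaced by a Hölder condition. For any $d$, $0<\alpha<d$ and $0<\kappa<1$, take
$$K(x)=|x|^{-s-1}\big((x_1)_+,(x_1)_-\big),\qquad\Phi(\xi)=|\xi|^{p-\kappa}\min(|\xi_1|,|\xi_2|)^\kappa .$$
Then $\Phi\ge0$ is $C^\kappa$ on the sphere, and $\Phi(\pm K)\equiv0$.

Let $e=(1,0,\dots,0)$. Let $f$ consist of narrow bumps: one of mass $1$ at the origin, one of mass $1/N$ at each point $4^ke$ for $1\le k\le N$, and one of mass $-2$ sufficiently far away. On the ball $B(4^ke/2,4^k/8)$, the two components of $K*f$ are $\gtrsim4^{-ks}$ and $\gtrsim4^{-ks}/N$ respectively. These balls are disjoint. Thus $\int\Phi(K*f)\gtrsim N^{1-\kappa}$, while $\|f\|_1=4$ and $\int f=0$.
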